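\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\sect}[1]{Sec.~\ref{sec:#1}}
\newcommand{\app}[1]{App.~\ref{sec:#1}}
\newcommand{\enh}{enhan\c{c}on}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\MB}{M_{\rm BPS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The Hot Heterotic Enhan\c{c}on}

\vspace{16pt}
{\bf ABSTRACT}

\vspace{12pt}
\begin{minipage}{4.8in}
We extend the heterotic \enh{} away from the BPS limit, keeping the full backreaction of the branes. For both the NS1-W* and KK5-NS5* systems, we find all static spherical black holes surrounded by a shell of massless branes, and obtain their \enh{} radii. These solutions obey the dominant energy condition and cover the mass gap between the BPS \enh{} and the charged black holes. They are energetically unstable, and we show that this is true of static brane distributions of any shape around a non-degenerate horizon. We then prove a sharp Penrose-type inequality for spherical, possibly time-dependent, configurations. It determines the largest horizon at every mass. Below an explicit critical mass, the optimum is a black hole that has expelled part of its branes to infinity.
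\end{minipage}
\end{center}

%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%

The \enh{} mechanism \cite{JPP} removes a naked repulson singularity. The branes that would form the singularity become massless at a finite radius and stop there as a shell. Natsuume \cite{Natsuume} studied its heterotic form, in which the branes are $N_L=0$ winding strings (NS1-W*) or Kaluza-Klein dyons (KK5-NS5*). Using probes in the BPS backgrounds, he located the shell at
\be
r_*^n=\frac{2Q}{R-1/R}.
\label{eq:rstar}
\ee
Here $R>1$ is the asymptotic radius of the circle in string units, $Q$ is proportional to the number of branes, and $n=3$ for NS1-W* and $n=1$ for KK5-NS5*.

The BPS case is now well understood. The junction conditions at the shell agree with the brane action \cite{JMPR}. The magnetic system has smooth non-abelian solutions \cite{WZ}, and monopoles of large charge can form thin shells \cite{Bolognesi,Taubes,SunWang}.

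Much less is known when energy is added. Two non-extremal families were found in Refs.~\cite{JPP,JMPR}. The ``horizon branch'' consists of ordinary charged black holes, but it starts a finite distance above the BPS mass. The ``shell branch'' does start at the BPS mass, but its interior is undetermined, and Dimitriadis and Ross found that its shell has negative energy \cite{DR}. (See Ref.~\cite{Barrett} for another view of this branch.) Dimitriadis, Peet, Potvin and Ross \cite{DPPR} obtained the general static spherical exterior and showed that the negative energy can be avoided; see also Ref.~\cite{PPP}. They left open which of these exteriors, if any, is produced by actual branes, and how the system passes to the horizon branch.

We address these questions by coupling supergravity to the same brane action that is used in the probe analysis. The results are the following.
\begin{enumerate}
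\item[(A)] Branes at rest around a static spherical black hole must form one thin shell. The shell is massless if and only if the black hole is neutral. For given $Q$ and $R$, the solutions with a massless shell form an explicit one-parameter family, which we call the hot \enh{}. It contains every mass in the gap. Its \enh{} radius is given in Eq.~\eq{hot}, and Eq.~\eq{rstar} is the limit at one end of the family.
\item[(B)] In a static solution with a non-degenerate horizon, no brane sits at a local minimum of its potential energy. No spatial symmetry is assumed here.
\item[(C)] Every spherical configuration, static or not, obeys the sharp inequality \eq{penrose} between mass, charges and horizon area. The horizon branch has the largest area above the critical mass \eq{Mc}. Below that mass, the largest area is given by Eq.~\eq{area}. The hot \enh{} never attains it.
\end{enumerate}
We work in classical two-derivative supergravity, truncated to the dilaton, the radius of the circle and its two gauge fields. In (A) and (B), the circle is assumed to be nowhere smaller than the self-dual radius, as in the BPS \enh{}. Result (C) does not need this assumption. It also allows moving branes, excited strings and radiation outside the horizon.

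Black holes inside monopoles and gravitating magnetic bags have been studied in theories without a dilaton \cite{LNW}. Our proof of (C) starts from the Misner-Sharp mass, as do the standard proofs of the spherical Penrose inequality \cite{spherical}. For Einstein-Maxwell theory, charged Penrose inequalities are known without symmetry \cite{KWY,OpenAI}. They do not cover the present problem, where the charged matter has a mass that depends on the moduli and can vanish. The picture of a black hole in equilibrium with a non-interacting BPS component is borrowed from work on hairy black holes in AdS \cite{BMP}.

Section~\ref{sec:backgrounds} sets up the equations and recalls the mass gap. Results (A) and (B) are derived in \sect{shells}, and (C) in \sect{bound}. Each of these two sections begins with a physical argument, which is then replaced by a derivation. The appendices treat the two ends of the hot \enh{} family and the condition on the matter.

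%%%%%%%%%
\section{Non-Extremal Backgrounds}\label{sec:backgrounds}
%%%%%%%%%

\subsection{Fields and Sources}\label{sec:fields}

Reduce the heterotic string to $d=n+3$ dimensions, $n\geq1$. Let $\cR$ be the local radius of the $x^9$ circle, and let $\sigma$ be the $d$-dimensional dilaton, shifted to vanish at infinity. We use the variables
\be
X_1=e^{x_1}=e^{\frac{2\sigma}{n+1}}\,\cR,\qquad
X_2=e^{x_2}=e^{\frac{2\sigma}{n+1}}\,\cR^{-1},
\ee
which tend to $R$ and $1/R$. They are the Einstein-frame masses per unit of winding and of momentum charge. The action is
\be
\frac{1}{16\pi G}\int d^dx\sqrt{-g}
\left\{R_g-\cG(\partial x,\partial x)-\sum_{i=1}^2\frac{F_i^2}{4X_i^2}\right\},
\label{eq:action}
\ee
where the scalar metric and its inverse are
\begin{align}
\cG(x,x)&=\frac12(x_1^2+x_2^2)+\frac n4(x_1+x_2)^2,\nonumber\\
\cG^{-1}(p,p)&=2\left\{p_1^2+p_2^2-\beta(p_1+p_2)^2\right\},
\qquad \beta\equiv\frac{n}{2n+2}.
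\label{eq:G}
\end{align}
We choose units with $16\pi G=n\Omega$, where $\Omega$ is the volume of the unit $S^{n+1}$. A Schwarzschild black hole of area radius $\rho_h$ then has mass $\rho_h^n/2\beta$. A sphere of area radius $\rho$ that encloses charge $q_i$ carries the electric field $nq_iX_i^2/\rho^{n+1}$.

An NS1-W* string has equal charges $q_1=q_2$, and its mass per unit charge is
\be
\mu=|X_1-X_2|.
\ee
For $N$ strings on $T^4$, we have $n=3$ and total charges $Q=\pi g_h^2Nl_s^3/v_h$. Here $g_h$ is the string coupling and $(2\pi l_s)^4v_h$ is the volume of the torus.

For the KK5-NS5* system we also compactify the two remaining world-volume directions, so that $n=1$. Dualizing both gauge fields and reversing the sign of $\sigma$ gives the same action and the same $\mu$, now with $Q=Nl_s/2$. We therefore treat the two systems together and refer to the constituents as branes. In both cases
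\be
\MB=Q(R-1/R).
\ee
Under the duality map of Ref.~\cite{Natsuume}, the results also apply to the D4-D0* and D6-D2* systems, with $R^2$ replaced by the K3 volume in units of $(2\pi l_s)^4$.

\subsection{Static Equations}\label{sec:static}

For static fields we reduce along time \cite{BMG}. Write
\be
ds_E^2=-e^{2U}dt^2+e^{-2U/n}\gamma_{ab}\,dx^adx^b,
\ee
let $A_i$ be the electrostatic potentials, and define
\be
Y_i=e^{y_i}=e^UX_i,\qquad z=U-\frac n2(x_1+x_2).
\ee
Where $\cR\geq1$, a brane at rest has potential energy per unit charge
\be
V=Y_1-Y_2+A_1+A_2 .
\ee
For branes with charge density $\nu\geq0$, the Lagrangian becomes
\be
\int\sqrt\gamma\left\{\frac1{n\Omega}\left(R_\gamma-\frac{|\nabla z|^2}{n}
-\sum_i\frac{|\nabla Y_i|^2-|\nabla A_i|^2}{2Y_i^2}\right)-\nu V\right\}.
\ee
In what follows, upper signs refer to $i=1$ and lower signs to $i=2$. The field equations are
\begin{gather}
\nabla^2y_i=\frac{|\nabla A_i|^2}{Y_i^2}\pm n\Omega\,Y_i\nu,\qquad
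\nabla\cdot\frac{\nabla A_i}{Y_i^2}=-n\Omega\,\nu,\qquad \nabla^2z=0,
\label{eq:matter}\\
R_{ab}(\gamma)=\frac{\partial_az\,\partial_bz}{n}
+\sum_i\frac{\partial_aY_i\,\partial_bY_i-\partial_aA_i\,\partial_bA_i}{2Y_i^2}.
\label{eq:einstein}
\end{gather}
We require the fields to be only locally Lipschitz, so that $\nu$ may contain thin shells.

The branes drop out of the equations for the combinations $\xi_i=Y_i\pm A_i$. Indeed, Eq.~\eq{matter} gives
\be
\nabla^2\xi_i=\frac{|\nabla\xi_i|^2}{Y_i},\qquad V=\xi_1-\xi_2 .
\label{eq:xi}
\ee
The source is locally bounded, so $\xi_i$ and $V$ are continuously differentiable, even across a shell. The equilibrium condition is therefore unambiguous:
\be
\nabla V=0\quad\mbox{on the support of }\nu .
\label{eq:force}
\ee

Now impose spherical symmetry, $\gamma=d\ell^2+b(\ell)^2d\Omega_{n+1}^2$. Assume asymptotic flatness and a regular horizon. The angular part of Eq.~\eq{einstein} has no source. Hence $b$ is smooth and
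\[
b^{2n}\{(db/d\ell)^2-1\}=c^2
\]
is constant. The constant is non-negative because $b^n=e^U\rho^n$ vanishes at the horizon. Define the harmonic coordinate $\tau$ by $d\tau=-n\,d\ell/b^{n+1}$, with $\tau=0$ at infinity. Then
\[
b^n=\frac{c}{\sinh c\tau},\qquad R_{\tau\tau}=\frac{n+1}{n}\,c^2 .
\]
The horizon is at $\tau=\infty$. Its surface gravity is $nc/\rho_h^{n+1}$, so it is non-degenerate when $c>0$, as we now assume. The function $z$ is linear in $\tau$, vanishes at infinity and equals $-c\tau+O(1)$ near the horizon. Thus $z=-c\tau$.

Introduce a radial coordinate $r$ and functions $H_i$ by
\be
f=e^{-2c\tau}=1-\frac{r_0^n}{r^n},\quad r_0^n=2c,\qquad
Y_1=\frac{R\sqrt f}{H_1},\quad Y_2=\frac{\sqrt f}{RH_2}.
\label{eq:H}
\ee
Whatever the distribution of branes, the fields take the form
\begin{gather}
ds_E^2=-(H_1H_2)^{-\frac n{n+1}}f\,dt^2
+(H_1H_2)^{\frac1{n+1}}\left(\frac{dr^2}f+r^2d\Omega_{n+1}^2\right),\nonumber\\
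\cR^2=R^2H_2/H_1,\qquad e^{-4\sigma}=H_1H_2 .
\label{eq:metric}
\end{gather}
The BPS backgrounds of Ref.~\cite{Natsuume} have this form with $f=1$, $H_1=1+QR/r^n$ and $H_2=1-Q/(Rr^n)$.

Let a dot denote the outward derivative $-d/d\tau$. If the total charges are $(Q,Q)$, each sphere encloses equal charges $(q,q)$, with $\dot q\geq0$. The remaining equations are
\be
\dot A_i=-qY_i^2,\qquad \ddot y_i=q^2Y_i^2\pm\dot q\,Y_i,\qquad
\sum_i(\dot y_i^2-q^2Y_i^2)=2c^2 .
\label{eq:ode}
\ee
At the horizon, $Y_i=O(e^{-c\tau})$ and $\dot y_i\to c$. The mass is
\be
M=\frac{\dot U}{\beta}\bigg|_{\tau=0}=\frac{2c}n+(\dot y_1+\dot y_2)\big|_{\tau=0}.
\label{eq:mass}
\ee

\subsection{The Horizon Branch and the Mass Gap}\label{sec:horizon}

With no branes outside, one obtains the familiar two-charge black hole. It has $H_i=1+r_0^n\sinh^2\delta_i/r^n$. Put $a_i=\tanh\delta_i$ and
\be
P(a)=\left\{(1-a_1^2)(1-a_2^2)\right\}^\beta .
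\ee
Its charges, horizon radius and mass satisfy
\be
QR^{\pm1}=\frac{r_0^n\,a_i}{1-a_i^2},\qquad
\rho_h^nP(a)=r_0^n,\qquad
M=Q\chi+\frac{r_0^n}{2\beta},
\label{eq:bald}
\ee
where $\chi=Ra_1+a_2/R$ is the chemical potential for the branes.

As $r_0$ increases from zero at fixed $Q$, $\chi$ decreases from $R+1/R$ to zero. The mass can be written as $r_0^n/n+\sum_i(c^2+Q^2R^{\pm2})^{1/2}$, so it increases from $Q(R+1/R)$ to infinity. This branch therefore misses the range
\be
Q(R-1/R)<M<Q(R+1/R).
\label{eq:gap}
\ee

%%%%%%%%%
\section{Brane Shells}\label{sec:shells}
%%%%%%%%%

\subsection{Heuristic Analysis}

Place a small neutral black hole at the center of a BPS \enh{}. The forces between the branes of the shell cancel, and the black hole exerts no electric force. Nothing balances the weight of a brane, so the shell can stay at rest only where that weight vanishes. We thus expect a Schwarzschild interior bounded by a shell at $\cR=1$.

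The exterior cannot be a piece of either known branch. The electric and scalar fields of the shell are redshifted differently, so a new solution is needed. For the same reason, the forces on a brane no longer cancel once it leaves the shell.

\subsection{Spherical Distributions}\label{sec:classification}

Consider any solution of Eqs.~\eq{force} and \eq{ode} with $c>0$, $\cR\geq1$ and $\nu\neq0$. We do not assume that the branes form a shell. Define the continuous functions
\be
\alpha_i=\dot\xi_i/Y_i=\dot y_i\mp qY_i .
\ee
They obey $\dot\alpha_i=\mp qY_i\alpha_i$ and tend to $c$ at the horizon, so they are positive everywhere. Since $\dot V=\alpha_1Y_1-\alpha_2Y_2$, the outward force on a brane has the sign of
\be
\Theta\equiv\ln\frac{\alpha_2Y_2}{\alpha_1Y_1}=\ln\frac{\alpha_2}{\alpha_1}-2\ln\cR .
\ee
The equations for $\alpha_i$ give
\be
\dot\Theta=\alpha_2-\alpha_1,\qquad
\ln\frac{\alpha_2}{\alpha_1}=\int_\tau^\infty q\,(Y_1+Y_2)\,d\tau' .
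\label{eq:theta}
\ee

Let $\tau_e$ be any point in the support of $\nu$. Equilibrium requires $\Theta(\tau_e)=0$, that is,
\be
\int_{\tau_e}^\infty q\,(Y_1+Y_2)\,d\tau=2\ln\cR(\tau_e)\geq0 .
\label{eq:balance}
\ee
It follows that $q>0$ everywhere outside $\tau_e$. To see this, suppose that $q\leq0$ at some point outside. Since $q$ increases outward, Eq.~\eq{balance} then forces $q\equiv0$ from the horizon to that point, and $\tau_e$ is not in the support.

By Eqs.~\eq{theta} and \eq{balance}, we now have $\alpha_2>\alpha_1$, and hence $\Theta>0$, everywhere outside $\tau_e$. No brane can be at rest there. As $\tau_e$ was an arbitrary point of the support, {\it the branes form a single thin shell}. Moreover, $V$ decreases strictly from the shell to infinity.

Inside the shell, $q$ equals the black hole charge $q_h$. Equation~\eq{balance} shows that $q_h\geq0$, and that {\it $\cR=1$ on the shell if and only if $q_h=0$}.

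\subsection{The Hot Enhan\c{c}on}\label{sec:hot}

We now solve the case $q_h=0$. Inside the shell, $\dot y_i=c$ and $Y_1=Y_2$. The $H_i$ are constant there, so the interior is a Schwarzschild black hole with a self-dual circle.

Let $Y_e$ be the common value of $Y_1$ and $Y_2$ on the shell. Outside it, define
\be
\epsilon=\frac c{QY_e},\qquad s=QY_e(\tau_e-\tau),\qquad g_i(s)=\frac{Y_e}{Y_i}.
\label{eq:scaled}
\ee
By Eq.~\eq{ode}, $\dot y_i$ jumps from $c$ to $c\pm QY_e$ at the shell. The exterior problem is thus
\be
(\ln g_i)''=-g_i^{-2},\qquad g_i(0)=1,\qquad g_i'(0)=-(\epsilon\pm1).
\label{eq:liouville}
\ee
Its unique solution is
\be
g_i(s)=\cosh\kappa_is-(\epsilon\pm1)\frac{\sinh\kappa_is}{\kappa_i},\qquad
\kappa_i^2=\epsilon^2\pm2\epsilon .
\label{eq:g}
\ee
For $\epsilon<2$, the function $g_2$ is trigonometric. The last equation in \eq{ode} is satisfied because $\kappa_1^2+\kappa_2^2=2\epsilon^2$.\footnote{The mass $\mu$ has a kink at $\cR=1$, and we have differentiated it from the side $\cR\geq1$. There is no freedom in this step. If the jumps of $\dot y_i$ were $\pm jY_e$, the last equation in \eq{ode} would require $j^2=Q^2$.}

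It remains to impose the values of the scalars at infinity. Since $\kappa_1<\epsilon+1$, the function $g_1$ has a first zero $s_1>0$, which is simple. While both $g_i$ are positive, $\varphi=\ln(g_2/g_1)=2\ln\cR$ obeys
\be
\varphi(0)=0,\qquad\varphi'(0)=2,\qquad \varphi''=\frac{1-e^{-2\varphi}}{g_1^2}.
\ee
Hence $\varphi$ is increasing and convex. In particular $g_2>g_1$, so both are positive on $[0,s_1)$. Near $s_1$, $\varphi''$ grows like $(s_1-s)^{-2}$, so $\varphi\to\infty$. Therefore, for each $\epsilon>0$ and $R>1$, there is exactly one $\bar s\in(0,s_1)$ with
\be
g_2(\bar s)=R^2g_1(\bar s),
\label{eq:sbar}
\ee
and it depends smoothly on $\epsilon$. This point is spatial infinity, and $Y_e=Rg_1(\bar s)$.

Equations \eq{H}, \eq{mass} and \eq{scaled} now fix the \enh{} radius $r_e$ and all the other parameters:
\be
\boxed{\begin{aligned}
r_0^n&=2\epsilon QR\,g_1(\bar s), &\quad
r_e^n&=\frac{r_0^n}{1-e^{-2\epsilon\bar s}},\\
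\rho_h^{n+1}&=\frac{r_0^{n+1}e^{-\epsilon\bar s}}{R\,g_1(\bar s)}, &
M&=\frac{r_0^n}n-Q\left\{Rg_1'(\bar s)+\frac{g_2'(\bar s)}R\right\}.
\end{aligned}}
\label{eq:hot}
\ee
Every $\epsilon>0$ gives a solution, and by \sect{classification} there are no others with a massless shell.

The two ends of the family are worked out in \app{limits}. As $\epsilon\to0$, the solution tends to the BPS \enh{}, with
\begin{align}
r_e^n&=r_*^n\left\{1-\frac1{120}\left[5-\left(\frac{R^2-1}{R^2+1}\right)^2\right]
\left(\frac{r_0}{r_*}\right)^{2n}+O(\epsilon^3)\right\},
\label{eq:shift}\\
M-\MB&=\left(\frac{2}{R+1/R}\right)^{2\beta}\frac{\rho_h^n}{2\beta}\,\{1+O(\epsilon)\}.
\label{eq:nearBPS}
\end{align}
As $\epsilon\to\infty$, both $r_0$ and $r_e$ tend to zero and $M\to Q(R+1/R)$, which is where the horizon branch begins. By continuity, {\it every mass in the gap \eq{gap} is attained}. This completes the derivation of (A).

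The sum $\dot y_1+\dot y_2$ is continuous at the shell. The $d$-dimensional Einstein metric is therefore continuously differentiable, and the shell has no surface stress tensor. The only stress tensor is that of the scalars and gauge fields, so the dominant energy condition holds. Also, $\dot y_1+\dot y_2\geq2c$ by Eq.~\eq{ode}. Thus $\dot U>0$, and gravity is attractive everywhere outside the horizon.

In ten dimensions, the string metric and the dilaton of the NS1-W* solution are
\begin{gather}
ds^2=-\frac{f\,dt^2}{H_1H_2}+R^2\frac{H_2}{H_1}(dx^9+A_2dt)^2
+\frac{dr^2}f+r^2d\Omega_4^2+ds_{T^3}^2,\nonumber\\
e^{2\phi}=g_h^2/H_1 .
\end{gather}
For KK5-NS5* they are
\begin{gather}
ds^2=-f\,dt^2+H_1H_2\left(\frac{dr^2}f+r^2d\Omega_2^2\right)
+R^2\frac{H_2}{H_1}(dx^9+\omega)^2+ds_{T^5}^2,\nonumber\\
e^{2\phi}=g_h^2H_2 ,
\end{gather}
where $d\omega$ is $Q$ times the volume form of the unit $S^2$. At fixed $\epsilon$ and $R$, all transverse lengths scale as $Q^{1/n}$, so the curvature outside the horizon is small for large $Q$.

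The exterior is a member of the general family of Ref.~\cite{DPPR}, with one exponent continued to imaginary values when $\epsilon<2$. The brane action has fixed all its free constants. It is not the shell branch of Ref.~\cite{JMPR}, on which the two exponents are equal.

\subsection{Distributions of Arbitrary Shape}\label{sec:earnshaw}

We saw that $V$ decreases outward from the shell, so the hot \enh{} can lower its energy by releasing branes. We now show that changing the shape cannot prevent this. Consider any static solution whose exterior region is connected, has $\cR\geq1$, and is bounded by at least one regular non-degenerate horizon.

First, every brane lies in the closure of the set where $\cR>1$. On an open set where $Y_1=Y_2=Y$, Eq.~\eq{matter} gives
\[
2n\Omega\,Y^3\nu=|\nabla A_2|^2-|\nabla A_1|^2 .
\]
There, Eq.~\eq{force} says that $\nabla A_1=-\nabla A_2$ on the support of $\nu$. Hence $\nu=0$ on this open set.

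Next, Eq.~\eq{xi} implies
\be
\nabla^2V-\frac{\nabla(\xi_1+\xi_2)}{Y_1}\cdot\nabla V
=-\left(\frac1{Y_2}-\frac1{Y_1}\right)|\nabla\xi_2|^2\leq0 .
\label{eq:super}
\ee
Suppose that $V$ has a local minimum, not necessarily strict, at the position of a brane. By the strong maximum principle \cite[Thm.~8.19]{GT}, $V$ is constant in a neighborhood of that point. The right-hand side of Eq.~\eq{super} then vanishes there. This neighborhood contains a ball on which $Y_1>Y_2$, so $\xi_2$ is constant on that ball.

We now use unique continuation \cite{AKS}. For a Lipschitz metric, a function $h$ that locally obeys $|\nabla^2h|\leq C(|h|+|\nabla h|)$ and vanishes on an open set vanishes on the whole connected domain. By Eq.~\eq{xi}, $\xi_2$ is therefore constant throughout the exterior.

This is impossible. At proper distance $l$ from a non-degenerate horizon, $Y_2$ grows linearly in $l$, whereas $A_2$ changes only at order $l^2$. Result (B) follows. The BPS solutions escape the argument because their $\xi_i$ really are constant.

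%%%%%%%%%
\section{The Largest Horizon}\label{sec:bound}
%%%%%%%%%

\subsection{Heuristic Analysis}\label{sec:critical}

A brane at infinity costs the energy $R-1/R$ per unit charge. A black hole with $\chi>R-1/R$ therefore gains entropy by emitting branes. This suggests that the state of largest entropy at low mass is a black hole with $\chi=R-1/R$, with the remaining branes far away.

To find this critical black hole, solve $\chi=R-1/R$ by writing
\be
a^c=(1-w/R,\ wR-1),\qquad 1/R<w<\min(R,\,2/R).
\ee
The two charges in Eq.~\eq{bald} are equal when $2w^2-3(R+1/R)w+4=0$. The product of the roots is $2$ and $w^2<2$, so we need the smaller root:
\be
w=\frac14\left\{3(R+1/R)-\sqrt{9(R+1/R)^2-32}\right\}<1 .
\ee
Using the quadratic equation, one finds
\be
P(a^c)=\left\{\frac{w^2(4-w^2)}3\right\}^\beta .
\ee
The critical black hole with the full charge $Q$ has mass
\be
M_c=\MB+\frac{n+1}n\,\frac{w(2R-w)}{R-w}\,Q .
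\label{eq:Mc}
\ee

This argument ignores configurations in which the branes stay close to the black hole. There they are redshifted and can make themselves light, as in the hot \enh{}. The inequality below controls all such configurations.

\subsection{A Penrose Inequality}\label{sec:penrose}

Take a spherical spacelike slice of a spherically symmetric, asymptotically flat spacetime. Let $\rho$ be the area radius in the Einstein metric, and put $v^2=g^{\mu\nu}\partial_\mu\rho\,\partial_\nu\rho$. Let $\rho_h>0$ be the radius of the outermost apparent horizon, so that $v=0$ there and $v>0$ outside. We use $\rho$ as a coordinate on the slice, and a prime now means $d/d\rho$.

The functions $v$, $x_i$ and the enclosed charges $q_i$ are taken to be continuous for $\rho\geq\rho_h$ and continuously differentiable for $\rho>\rho_h$. Thin shells are added at the end. The two charges may differ, and we call their total values $Q_i$. The Misner-Sharp mass $m=\rho^n(1-v^2)/2\beta$ tends to $M$ at infinity.

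Define the convex set
\be
K(X)=\left\{a\in[-1,1]^2:\ |X_1a_1+X_2a_2|\leq\mu\right\}.
\ee
It depends continuously on $X$. We assume that the matter consists of particles whose rest mass $m_0$ and charges $e_i$ obey
\be
m_0\geq e_1X_1a_1+e_2X_2a_2\qquad\mbox{for all }a\in K(X).
\label{eq:hull}
\ee
The branes obey this by the definition of $K$. In \app{matter} we check it for all heterotic string states with winding and momentum on the circle. We also show there that the Einstein equations then give
\be
m'\geq\frac{\rho^{n+1}v^2}n\,\cG(x',x')+\frac n{2\rho^{n+1}}\sum_iq_i^2X_i^2
+v\sum_iq_i'X_ia_i
\label{eq:MS}
\ee
for all $a\in K(X)$. This is the only property of the matter that we use.

We will prove that
\be
\boxed{\ M\geq RQ_1a_1+\frac{Q_2a_2}R+\frac{\rho_h^n}{2\beta}P(a)
\qquad\mbox{for all }a\in K(R,1/R).\ }
\label{eq:penrose}
\ee
To this end, set
\be
\lambda=\sqrt{1-(\rho_h/\rho)^nP(a)},\qquad
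\Psi(\rho,a)=\frac{\rho^n}\beta(\lambda-v)-\sum_iq_iX_ia_i,
\ee
and let $D(\rho)$ be the minimum of $\Psi$ over $a\in K(X(\rho))$. The function $D$ is continuous. As $\rho\to\infty$, $\Psi$ tends to the difference of the two sides of Eq.~\eq{penrose}, uniformly in $a$. It is thus enough to show that $D\geq0$ on every sphere. We do this in five steps.

{\it (i) The horizon:}
We have $m\leq\rho^n/2\beta$, with equality at $\rho_h$. Comparing this with Eq.~\eq{MS} at $a=0$, just outside the horizon, gives $\sum q_i^2X_i^2\leq\rho_h^{2n}/\beta$ on the horizon. The arithmetic-geometric mean inequality with weights $\beta,\beta,1-2\beta$ gives $1-P(a)\geq\beta(a_1^2+a_2^2)$. By the Cauchy-Schwarz inequality, $\sum q_iX_ia_i\leq\rho_h^n\lambda/\beta$ at $\rho_h$. Hence $D(\rho_h)\geq0$.

{\it (ii) The minimizer:}
Fix $\rho>\rho_h$ and a minimizing $a$. We claim that $|a_i|<1$. Otherwise $P(a)=0$, and replacing $a$ by $(1-\delta)a$ raises $P$ to at least $\delta^{2\beta}$. The linear term in $\Psi$ changes only by $O(\delta)$. Since $2\beta<1$, this would lower $\Psi$.

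Only the last constraint in $K$ can therefore be active. It has a Lagrange multiplier $k$, and
\be
q_iX_i=E_i+kX_i,\qquad k\sum_iX_ia_i=|k|\mu,
\label{eq:KKT}
\ee
where
\be
E_i=\frac{Ba_i}{1-a_i^2},\qquad B=\rho^n\left(\frac1\lambda-\lambda\right)>0 .
\ee
In particular,
\be
S\equiv\sum_iq_iX_ia_i=\sum_iE_ia_i+|k|\mu\geq0 .
\ee

{\it (iii) The radial derivative:}
Extend $a$ differentiably to nearby radii so that it stays in $K$. If $\mu>0$, we do this by keeping $\sum X_ia_i/\mu$ fixed. If $\mu=0$ at the given radius, we keep $\sum X_ia_i=0$. Let $\tilde\Psi(\rho)$ be the value of $\Psi$ along this path. Then $\tilde\Psi\geq D$, with equality at the given radius.

By Eq.~\eq{KKT}, the variations of $x$ and $a$ contribute
\[
-\sum_iE_ia_ix_i'-k\Big(\sum_iX_ia_i\Big)'=-\sum_ip_ix_i'
\]
to $\tilde\Psi'$, where
\be
p_i=E_ia_i+|k|\frac{\partial\mu}{\partial x_i}.
\ee
The last term is omitted if $\mu=0$. In both cases $p_1+p_2=S$. For the other terms we use
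\begin{align*}
\partial_\rho(\rho^n\lambda/\beta)&=(n+1)\rho^{n-1}(\lambda+1/\lambda),\\
-(\rho^nv/\beta)'&=m'/v-(n+1)\rho^{n-1}(v+1/v).
\end{align*}
On inserting Eq.~\eq{MS}, the terms with $q_i'$ cancel. Completing the square in $x'$ with the help of Eq.~\eq{G} leaves
\be
\tilde\Psi'\geq(n+1)\rho^{n-1}\left(\lambda+\frac1\lambda-v-\frac1v\right)
+\frac n{2v\rho^{n+1}}\left(BS+\beta S^2+Z\right),
\label{eq:derivative}
\ee
where
\be
Z=\sum_i(q_i^2X_i^2-p_i^2)-BS .
\ee

{\it (iv) The sign of $Z$:}
If $k=0$, then $Z=0$, because $E_i^2(1-a_i^2)=BE_ia_i$. If $\mu=0$, then $a_1=-a_2$ and $E_1=-E_2$, which gives $Z=2k^2X_1^2$.

In the remaining case we may take $X_1>X_2$ and $k>0$. This is achieved by exchanging the labels $1,2$ and by reversing the signs of $q$, $a$ and $k$. The active constraint reads $X_1(1-a_1)=X_2(1+a_2)$, so $a_1+a_2>0$. With $p_i=E_ia_i\pm kX_i$, the terms quadratic in $k$ cancel, and
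\begin{align}
Z&=Bk\left(\frac{2X_1a_1}{1+a_1}+\frac{2X_2a_2}{1-a_2}-X_1+X_2\right)\nonumber\\
&=BkX_1(1-a_1)\,\frac{a_1+a_2}{(1+a_1)(1-a_2)}>0 .
\end{align}
Thus $Z\geq0$ in all cases, with equality only if $k=0$. The cancellation of the $k^2$ terms is the no-force condition between the branes.

{\it (v) Integration:}
Put $\eta=\beta S/\rho^n\geq0$, so that $D=\rho^n(\lambda-v-\eta)/\beta$. Without $Z$, the right-hand side of Eq.~\eq{derivative} factorizes:
\be
\tilde\Psi'\geq\frac{(n+1)\rho^{n-1}}v(\lambda-v-\eta)\left(v-\eta-\frac1\lambda\right)
=\frac{nD}{2\rho}\left(1-\frac{\eta+1/\lambda}v\right).
\label{eq:gronwall}
\ee
Suppose that $\rho^{-n/2}D$ takes some negative value. By step (i), it first does so at a radius larger than $\rho_h$. At that radius Eq.~\eq{gronwall} gives $(\rho^{-n/2}\tilde\Psi)'>0$. Since $D\leq\tilde\Psi$, the function $\rho^{-n/2}D$ is even smaller just inside, which is a contradiction. Hence $D\geq0$, and Eq.~\eq{penrose} is proved.

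Finitely many thin shells can be included. Across a shell the $x_i$ are continuous, and the integrated form of Eq.~\eq{MS} is
\[
-[\rho^nv/\beta]\geq\sum_i[q_i]X_ia_i ,
\]
where the brackets denote jumps. Thus $\Psi$ can only jump upward, and step (v) applies to each interval in turn.

\subsection{Phases}\label{sec:phases}

Return to the charges $Q_1=Q_2=Q$.

For $M\geq M_c$, the black hole of mass $M$ on the horizon branch has $\chi\leq R-1/R$. Its parameters $a_i$ therefore lie in $K(R,1/R)$. Insert them in Eq.~\eq{penrose} and compare with Eq.~\eq{bald}. This shows that no spherical configuration with the same mass and charges has a larger horizon.

For $\MB<M<M_c$, the choice $a=a^c$ gives
\be
\boxed{\ \rho_h^n\leq\frac n{n+1}\left\{\frac3{w^2(4-w^2)}\right\}^{\frac n{2n+2}}(M-\MB).\ }
\label{eq:area}
\ee

This bound cannot be improved. Let $\zeta=(M-\MB)/(M_c-\MB)$, and take the critical black hole of charge $\zeta Q$. Its mass is $\zeta M_c$, and its $\rho_h^n$ equals the right-hand side of Eq.~\eq{area}. On its time-symmetric slice, keep the profiles $x_i(\rho)$ and add branes of total charge $(1-\zeta)Q$, momentarily at rest in $L<\rho<2L$.

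The constraints reduce to Gauss's law and to Eq.~\eq{MS} as an equality, with last term $v\mu q'$. For $\rho>L$ we have $v=1+O(L^{-n})$, and the first two terms of Eq.~\eq{MS} integrate to $O(L^{-n})$. The total mass is therefore
\[
\zeta M_c+(1-\zeta)\MB+O(L^{-n})=M+O(L^{-n}),
\]
and the bound is approached as $L\to\infty$.

The fraction $\zeta$ of the branes inside the optimal black hole grows linearly with the mass, from $0$ at $\MB$ to $1$ at $M_c$. The passage to the horizon branch is thus continuous. It occurs strictly above the mass $Q(R+1/R)$ at which that branch begins.

Finally, the hot \enh{} never saturates Eq.~\eq{penrose}. Just outside its shell, $k\neq0$. Indeed, $k=0$ would give $E_i=QX_i$ and hence $a_i>0$. Then $\sum X_ia_i\leq\mu\to0$ would force $E_i\to0$ at the shell, which is a contradiction. So $Z>0$ there, and Eq.~\eq{gronwall} is strict. This excludes $D=0$, since $\tilde\Psi\geq0$ would then have a minimum with positive derivative.

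Thus $D>0$ just outside the shell. The coefficient of $D$ in Eq.~\eq{gronwall} is $O(\rho^{-n-1})$, so it is larger than $-\Lambda(\rho)$ for some continuous integrable function $\Lambda$. By the argument of step (v), $D\exp\int\Lambda\,d\rho$ cannot fall below its initial value. Hence $D$ has a positive limit at infinity.

Near the BPS mass the deficit is explicit. By Eqs.~\eq{nearBPS} and \eq{area}, the ratio of the horizon area of the hot \enh{} to the largest area tends to
\be
\frac{2+w^2}3\sqrt{\frac{4-w^2}3}.
\ee
This ratio is independent of the dimension. It falls from $1$ at $R=1$ to $4/(3\sqrt3)$ at large $R$.

\appendix

%%%%%%%%%
\section{The Ends of the Hot Enhan\c{c}on Family}\label{sec:limits}
%%%%%%%%%

{\it (i) Small $\epsilon$:}
The functions $G_i=e^{\epsilon s}g_i$ obey $G_i''=2\epsilon(G_i'\pm G_i)$, with $G_i(0)=1$ and $G_i'(0)=\mp1$. Iteration gives
\be
G_i=1\mp s-\frac{\epsilon s^3}3-\epsilon^2\left(\frac{s^4}6\pm\frac{s^5}{30}\right)+O(\epsilon^3).
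\ee
At $\epsilon=0$, Eq.~\eq{sbar} has the solution $\bar s=(R^2-1)/(R^2+1)$, with $Y_e=2/(R+1/R)$.

For any $\epsilon$, we have $g_2(\bar s)-g_1(\bar s)=Y_e(R-1/R)$. Equations \eq{rstar} and \eq{hot} then give
\be
\frac{r_e^n}{r_*^n}=\frac{\epsilon\,\{G_2(\bar s)-G_1(\bar s)\}}{2\sinh\epsilon\bar s}
=1-\frac{\epsilon^2\bar s^2}{30}(5-\bar s^2)+O(\epsilon^3).
\ee
Since $2\epsilon\bar s=(r_0/r_*)^n+O(\epsilon^2)$, this is Eq.~\eq{shift}. Similarly,
\be
M=\frac{r_0^n}{2\beta}-Qe^{-\epsilon\bar s}\left\{RG_1'(\bar s)+\frac{G_2'(\bar s)}R\right\}
=\MB+\frac{r_0^n}{2\beta}+O(\epsilon^2).
\ee
Together with $\rho_h^{n+1}=r_0^{n+1}e^{-\epsilon\bar s}/Y_e$, this gives Eq.~\eq{nearBPS}.

{\it (ii) Large $\epsilon$:}
For $\epsilon>2$, write $g_i=\kappa_i^{-1}\sinh\kappa_i(s_i-s)$, where $\cosh\kappa_is_i=\epsilon\pm1$. Put $u_i=\kappa_i(s_i-\bar s)>0$. As $\epsilon\to\infty$,
\[
\kappa_2s_2-\kappa_1s_1\to0,\qquad \kappa_1-\kappa_2\to2,\qquad \bar s<s_1\to0 .
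\]
Hence $u_2-u_1\to0$. On the other hand, Eq.~\eq{sbar} says that
\be
\cosh(u_2-u_1)+\coth u_1\,\sinh(u_2-u_1)=R^2\frac{\kappa_2}{\kappa_1}\to R^2>1 .
\ee
This is possible only if $u_1\to0$, and then $u_2\to0$ as well. Therefore
\begin{align}
r_0^n&=2QR\,\frac\epsilon{\kappa_1}\sinh u_1\to0,\nonumber\\
M&=\frac{r_0^n}n+Q\left(R\cosh u_1+\frac{\cosh u_2}R\right)\to Q\left(R+\frac1R\right).
\end{align}
Finally, $\epsilon\bar s=(\epsilon/\kappa_1)(\kappa_1s_1-u_1)\to\infty$, so $r_e/r_0\to1$.

%%%%%%%%%
\section{The Condition on the Matter}\label{sec:matter}
%%%%%%%%%

{\it (i) String states:}
Consider a heterotic string with integer winding $e_1$ and momentum $e_2$, and measure its Einstein-frame mass in string units. The right-moving and left-moving mass-shell conditions imply
\be
m_0^2\geq(e_1X_1-e_2X_2)^2,\qquad m_0^2\geq(e_1X_1+e_2X_2)^2-4X_1X_2 .
\ee
If $e_1e_2\leq0$, the first inequality gives $m_0\geq|e_1|X_1+|e_2|X_2$, and Eq.~\eq{hull} follows.

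Otherwise we may take both charges to be positive. Put $j=\min(e_1,e_2)\geq1$, $X_-=\min(X_1,X_2)$ and $W=e_1X_1+e_2X_2$. For $a\in K(X)$,
\be
\sum_ie_iX_ia_i\leq j\mu+\sum_i(e_i-j)X_i=W-2jX_- .
\ee
Since $W-jX_-\geq j\max(X_1,X_2)$, we have
\be
(W-2jX_-)^2=W^2-4jX_-(W-jX_-)\leq W^2-4X_1X_2\leq m_0^2 .
\ee
This proves Eq.~\eq{hull}. The magnetic objects of the KK5-NS5* system inherit it by four-dimensional S-duality.

{\it (ii) The mass equation:}
Let $\hat e=\nabla\rho/v$, and let $\hat u$ be the future unit timelike vector orthogonal to $\hat e$ and to the spheres. The radial tangent to the slice is $\partial_\rho=(\hat e+\psi\hat u)/v$, with $|\psi|<1$. The vector $\bar u=\hat u+\psi\hat e$ is a future timelike normal to the slice. The Einstein equations in Misner-Sharp form \cite{spherical,MN} and Gauss's law read
\be
m'=\Omega\rho^{n+1}\,T(\hat u,\bar u),\qquad
vq_i'=-\Omega\rho^{n+1}J_i\cdot\bar u ,
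\ee
where $J_i$ are the charge currents.

Write $x_u$ and $x_e$ for the derivatives of the scalars along $\hat u$ and $\hat e$. They contribute
\[
\cG(x_u,x_u)+\cG(x_e,x_e)+2\psi\,\cG(x_u,x_e)\geq v^2\cG(x',x')
\]
to $n\Omega\,T(\hat u,\bar u)$. The electric fields contribute $n^2\sum q_i^2X_i^2/2\rho^{2n+2}$. These give the first two terms of Eq.~\eq{MS}.

A stream of particles with unit velocity $u$ and proper number density $n_0$ has $J_i=e_in_0u$. Since $-u\cdot\hat u\geq1$, Eq.~\eq{hull} gives
\be
T(\hat u,\bar u)=m_0n_0\,(u\cdot\hat u)(u\cdot\bar u)\geq-\sum_iX_ia_i\,J_i\cdot\bar u .
\ee
Summing over all streams gives the last term of Eq.~\eq{MS}. Radiation, or any other neutral matter obeying the dominant energy condition, only increases $m'$.

\end{document}
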